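\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newcommand{\tz}{{\tilde z}}
\newcommand{\tw}{{\tilde w}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hs}{{\hat s}}

\begin{document}

\begin{center}
{\bf\Large The ABS lattice equations as reductions of the\\ \vskip 1mm anti-self-dual Yang-Mills Bianchi system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6 mm

\begin{abstract}
Every equation in the Adler-Bobenko-Suris list, including Adler's elliptic equation Q4, is shown to be the permutability condition for B\"acklund transformations (BTs) of a symmetry reduction of the anti-self-dual Yang-Mills (ASDYM) equations with gauge group ${\rm SL}(4;\CC)$. A single explicit Darboux matrix, affine in the spectral parameter, covers all multi-affine quadrilateral equations with non-separable edge biquadratics. The underlying reduction is the Krichever-Novikov equation, for which, in the elliptic case, no smaller matrices can carry an essential spectral parameter. With larger gauge groups, the affine ASDYM BT and its Bianchi system contain all Darboux transformations and lattice Lax pairs that are meromorphic, with fixed poles, on a compact Riemann surface.
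\end{abstract}

\section{Introduction}

The superposition formulae of soliton equations, read as partial difference equations, are among the basic examples of discrete integrable systems. Ward \cite{ward} suggested that many, and perhaps all, integrable differential equations are reductions of the anti-self-dual Yang-Mills (ASDYM) equations or their generalizations, and there is much evidence for this \cite{mw,ach,lmz}. In this paper we will show that all the lattice equations classified by Adler, Bobenko and Suris (ABS) \cite{abs03} have the same origin.

Let $A=A_z\,{\rm d}z+A_w\,{\rm d}w+A_\tz\,{\rm d}\tz+A_\tw\,{\rm d}\tw$ take values in ${\mathfrak{gl}}(N;\CC)$. We work throughout with germs of holomorphic functions. The ASDYM equations state that the system
\begin{equation}
\label{lax}
\begin{split}
(\partial_z-\zeta\partial_\tw)\Psi&=-(A_z-\zeta A_\tw)\Psi,\\
(\partial_w-\zeta\partial_\tz)\Psi&=-(A_w-\zeta A_\tz)\Psi
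\end{split}
\end{equation}
is compatible for all $\zeta$. If $H$ and $K$ are fundamental solutions at $\zeta=0$ and $\zeta=\infty$, then $J=K^{-1}H$ satisfies Yang's equation
\begin{equation}
\label{yang}
\partial_w(J^{-1}\partial_\tw J)-\partial_z(J^{-1}\partial_\tz J)=0.
\end{equation}

Extending work of Prasad, Sinha and Chau Wang \cite{psw}, Bruschi, Levi and Ragnisco \cite{blr}, and Chau and Chinea \cite{cc}, Benincasa and Halburd \cite{bh} studied the B\"acklund transformation (BT) generated by $\hat\Psi=(S+\zeta T)\Psi$. With $C(z,w)=\hat K^{-1}TK$ and $\widetilde C(\tz,\tw)=\hat H^{-1}SH$, it reads
\begin{equation}
\label{BT}
\hat J(\hat J^{-1}CJ)_z=(\hat J\widetilde CJ^{-1})_\tw J,\qquad
\hat J(\hat J^{-1}CJ)_w=(\hat J\widetilde CJ^{-1})_\tz J.
\end{equation}
Let two families of these transformations shift $m$ and $n$. Equality of the two products of Darboux matrices around a square of the lattice is their {\em Bianchi system}
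\begin{equation}
\label{bianchi}
\begin{gathered}
J^{-1}_{m+1,n+1}\left(C^{(2)}_{m+1,n}J_{m+1,n}\widetilde C^{(1)}_{m,n}-C^{(1)}_{m,n+1}J_{m,n+1}\widetilde C^{(2)}_{m,n}\right)\qquad\\
\qquad+\left(\widetilde C^{(2)}_{m+1,n}J^{-1}_{m+1,n}C^{(1)}_{m,n}-\widetilde C^{(1)}_{m,n+1}J^{-1}_{m,n+1}C^{(2)}_{m,n}\right)J_{m,n}=0,\\
C^{(1)}_{m,n+1}C^{(2)}_{m,n}=C^{(2)}_{m+1,n}C^{(1)}_{m,n},\qquad
\widetilde C^{(1)}_{m,n+1}\widetilde C^{(2)}_{m,n}=\widetilde C^{(2)}_{m+1,n}\widetilde C^{(1)}_{m,n}.
\end{gathered}
\end{equation}

The discrete reductions found in \cite{bh} are the sine-Gordon superposition formula and the lattice mKdV equation, both forms of the ABS equation ${\rm H3}_{\delta=0}$. The system is studied further in Benincasa's thesis \cite{thesis}. More recently, Li and Zhang \cite{lz} obtained lattice AKNS and Gerdjikov-Ivanov systems from Miwa shifts of the ASDYM hierarchy. The examples in \cite{bh,lz} have rational spectral parameters. The generic ABS equation is Q4, found by Adler \cite{adler} as the superposition formula for the Krichever-Novikov (KN) equation \cite{kn}. The spectral parameter of its Lax pair, due to Nijhoff \cite{nijhoff}, lies on an elliptic curve, and to our knowledge Q4 has not previously been obtained from the ASDYM equations.

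We will remove the elliptic curve by passing to $4\times4$ matrices that preserve a pencil of quadratic forms. For differential equations this idea is known. Bordag and Yanovski \cite{by} found polynomial ${\mathfrak{so}}(4)$ Lax pairs for the Landau-Lifshitz equation, and related constructions were given by Golubchik and Sokolov \cite{gs} and Efimovskaya and Sokolov \cite{es}. The KN equation also has a scalar Lax operator of order four, which comes from its origin in commuting differential operators \cite{kn}. The main new ingredient here is an affine Darboux matrix, equation (\ref{M}) below, together with its permutability.

In section 2 we show that (\ref{BT}) and (\ref{bianchi}) contain every system of Darboux transformations with fixed poles on a compact Riemann surface, at the cost of a large gauge group (Theorem \ref{thm-general}). In section 3 we obtain the KN equation and its BT with gauge group ${\rm SL}(4;\CC)$. In section 4 we reduce the Bianchi system to a general multi-affine equation (Theorem \ref{thm-quad}) and deduce our main result, that the whole ABS list arises in this way (Theorem \ref{thm-abs}). Finally, in section 5, we show that four is the smallest possible matrix size for the elliptic KN equation (Theorem \ref{thm-min}).

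\section{B\"acklund transformations from zero-curvature equations}

Consider matrices depending on $x$, $t$ and a spectral parameter. A two-dimensional integrable equation, its Darboux transformations and their permutability are expressed respectively by
\begin{gather}
U_t-V_x+[U,V]=0,\label{zc}\\
M_x=\hat UM-MU,\qquad M_t=\hat VM-MV,\label{dt}\\
M^{(2)}_{m+1,n}M^{(1)}_{m,n}=M^{(1)}_{m,n+1}M^{(2)}_{m,n}.\label{dzc}
\end{gather}
We assume that each $M$ is invertible for generic values of the parameter.

\subsection{Affine spectral dependence}

Suppose that all the matrices are affine functions of $\lambda\in\CC$. Choose distinct complex numbers $\lambda_0$ and $\lambda_\infty$ at which all the $M$ are invertible. Put $x=z-\tw$, $t=w-\tz$ and
\begin{equation}
\label{ansatz}
\begin{gathered}
A_z=-U(\lambda_0),\quad A_w=-V(\lambda_0),\quad A_\tw=U(\lambda_\infty),\quad A_\tz=V(\lambda_\infty),\\
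S=M(\lambda_0),\qquad T=M(\lambda_\infty).
\end{gathered}
\end{equation}
This field is invariant under two null translations. With $\lambda=(\lambda_0+\zeta\lambda_\infty)/(1+\zeta)$, the system (\ref{lax}) for invariant $\Psi$ becomes
\begin{equation}
\label{lin}
\Psi_x=U(\lambda)\Psi,\qquad \Psi_t=V(\lambda)\Psi,
\end{equation}
and $S+\zeta T=(1+\zeta)M(\lambda)$. So under (\ref{ansatz}) the ASDYM equations, their BT and the Bianchi system are equivalent to (\ref{zc}), (\ref{dt}) and (\ref{dzc}) respectively.

When these equations hold, we can make $C$ and $\widetilde C$ scalar. For $\lambda=\lambda_0,\lambda_\infty$, choose nonzero constants $\nu_m(\lambda)$ and $\nu'_n(\lambda)$. Let $\Psi_{0,0}$ be the solution of (\ref{lin}) equal to $I$ at the origin, and set
\begin{equation}
\label{J}
\begin{gathered}
\nu_m\Psi_{m+1,n}=M^{(1)}_{m,n}\Psi_{m,n},\qquad \nu'_n\Psi_{m,n+1}=M^{(2)}_{m,n}\Psi_{m,n},\\
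J_{m,n}=\Psi_{m,n}(\lambda_\infty)^{-1}\Psi_{m,n}(\lambda_0).
\end{gathered}
\end{equation}
This is consistent by (\ref{dzc}). Taking $H=\Psi(\lambda_0)$ and $K=\Psi(\lambda_\infty)$ gives $\widetilde C^{(1)}=\nu_m(\lambda_0)I$ and $C^{(1)}=\nu_m(\lambda_\infty)I$, and similarly in the second direction. Hence the $J_{m,n}$ solve (\ref{yang}), neighbours are related by (\ref{BT}), and (\ref{bianchi}) is the matrix lattice mKdV equation
\begin{equation}
\label{mkdv}
J^{-1}_{m+1,n+1}(\kappa_mJ_{m+1,n}-\kappa'_nJ_{m,n+1})
+(\kappa'_nJ^{-1}_{m+1,n}-\kappa_mJ^{-1}_{m,n+1})J_{m,n}=0,
\end{equation}
where $\kappa_m=\nu_m(\lambda_0)/\nu_m(\lambda_\infty)$ and $\kappa'_n=\nu'_n(\lambda_0)/\nu'_n(\lambda_\infty)$.

\subsection{Spectral parameters on a Riemann surface}

Now let $\Sigma$ be a compact Riemann surface of genus $g$. For a divisor $D$, write $L(D)$ for the space of meromorphic functions with divisor at least $-D$. Suppose that the entries of all the matrices in (\ref{zc})--(\ref{dzc}) lie in $L(D)$, for one effective divisor $D$. We will make them affine by taking a direct image, a standard device in the theory of spectral curves \cite{bnr}.

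Enlarge $D$ to have degree $\delta=\max(\deg D,2g,1)$. Then $|D|$ has no base points, so there is a function $\lambda$ with polar divisor exactly $D$. Choose a divisor $E$ of degree $g-1$ with $L(E)=0$. By the Riemann-Roch theorem, $\dim L(E+jD)=j\delta$ for $j\ge0$.

A basis of $L(E+D)$ is linearly independent over $\CC(\lambda)$. Otherwise there would be a relation $\sum_{j=0}^k\lambda^j\varphi_j=0$ with $\varphi_j\in L(E+D)$ and $\varphi_k\ne0$. Comparing orders in $\varphi_k=-\sum_{j<k}\lambda^{j-k}\varphi_j$ at the points of $D$ would then give $\varphi_k\in L(E)=0$. Since $\lambda$ has degree $\delta$, we have a basis of the function field $\CC(\Sigma)$ over $\CC(\lambda)$, and counting dimensions gives
\begin{equation}
\label{split}
L(E+2D)=L(E+D)\oplus\lambda L(E+D).
\end{equation}

Let $\iota(\varphi)$ be the matrix of multiplication by $\varphi\in\CC(\Sigma)$ in this basis. The map $\iota$ is an injective homomorphism of $\CC$-algebras, independent of $x$, $t$, $m$ and $n$. Applied to each entry, it therefore turns each of (\ref{zc})--(\ref{dzc}) into an equivalent equation. By (\ref{split}), $\iota(\varphi)$ is affine in $\lambda$ for $\varphi\in L(D)$. Together with section 2.1, this proves the following.

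\begin{theorem}
\label{thm-general}
For $N_0\times N_0$ matrices with entries in $L(D)$, equations {\rm(\ref{zc})}, {\rm(\ref{dt})} and {\rm(\ref{dzc})} are simultaneous reductions of the ASDYM equations, the BT {\rm(\ref{BT})} and the Bianchi system {\rm(\ref{bianchi})}, with gauge group ${\rm GL}(N;\CC)$, where $N=N_0\max(\deg D,2g,1)$.
\end{theorem}

In particular, Darboux matrices of any degree are included. A lattice Lax pair with no known continuous partner is covered by taking $U=V=0$.

\section{Reduction to the Krichever-Novikov equation}

\subsection{The gauge field}

We use the bilinear dot and cross products on $\CC^3$. The vector
$$
\ell(u)=\tfrac12\left(1-u^2,\ i(1+u^2),\ 2u\right)^T
$$
satisfies $\ell(u)\cdot\ell(v)=-\frac12(u-v)^2$ and $\ell\times\ell'=i\ell$. Every polynomial $r$ of degree at most four is $r(u)=\ell(u)\cdot R\ell(u)$ for a unique traceless symmetric matrix $R$. The KN equation is
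\begin{equation}
\label{KN}
u_t=fu_x,\qquad f=\sigma+\frac32\rho,\qquad
\sigma=\frac{u_{xxx}}{u_x}-\frac32\frac{u_{xx}^2}{u_x^2},\qquad \rho=\frac{r(u)}{u_x^2}.
\end{equation}

Let $s=\ell(u)/u_x$, so that $\rho=s\cdot Rs$ and $s_x=\ell'(u)-(u_{xx}/u_x)s$. Then
$$
s\cdot s=s\cdot s_x=s_x\cdot s_{xx}=0,\qquad s_x\cdot s_x=-s\cdot s_{xx}=1,\qquad s_{xx}\cdot s_{xx}=2\sigma.
$$
Hence $s,s_x,s_{xx}$ is a basis, and $s_{xxx}=-2\sigma s_x-\sigma_xs$. We put $G=R+\lambda I$ and take
\begin{equation}
\label{UV}
U=\begin{pmatrix}0&s\\ s^TG&0\end{pmatrix},\qquad
V=\begin{pmatrix}\Omega G&P\\ P^TG&0\end{pmatrix},
\end{equation}
where
$$
\Omega=2(s_xs^T-ss_x^T),\qquad P=-2s_{xx}-(3\sigma+\tfrac12\rho)s.
$$
Both $U$ and $V$ are affine in $\lambda$, traceless, and skew with respect to the form $\cG(\lambda)=\diag(G,-1)$.

Since $\Omega s=0$ and $\Omega_x=sP^T-Ps^T$, we have
$$
U_t-V_x+[U,V]=\begin{pmatrix}0&X\\ X^TG&0\end{pmatrix},\qquad X=s_t-P_x-\Omega Rs.
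$$
Furthermore,
$$
P_x=(\sigma-\tfrac12\rho)s_x-(\sigma+\tfrac12\rho)_xs,\qquad \Omega Rs=2\rho s_x-\rho_xs,
$$
and these add up to $fs_x-f_xs$. On the other hand, for any function $F$,
\begin{equation}
\label{st}
u_t=Fu_x\quad\Longrightarrow\quad s_t=Fs_x-F_xs.
\end{equation}
So $X=0$ if and only if $F=f$. Thus (\ref{ansatz}) and (\ref{UV}) reduce the ${\rm SL}(4;\CC)$ ASDYM equations to (\ref{KN}).

\subsection{The Darboux matrix}

A biquadratic, that is, a polynomial of degree at most two in each of two variables, can be written uniquely as $h(u,v)=\ell(v)\cdot B\ell(u)$. Define
\begin{equation}
\label{RB}
a=\tfrac13\tr(B^TB),\qquad R=B^TB-aI,\qquad \hat R=BB^T-aI.
\end{equation}
Hats will denote quantities built from $v$ and $\hat R$. Note that $\hat GB=BG$. The identity $\eta\cdot\eta=(\eta\cdot\ell')^2-2(\eta\cdot\ell)(\eta\cdot\ell'')$, valid for all $\eta\in\CC^3$, shows that the corresponding quartics are the discriminants
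$$
r(u)=h_v^2-2hh_{vv},\qquad \hat r(v)=h_u^2-2hh_{uu}.
$$

Where $h\ne0$, set
$$
b=\ell'(v)-\frac{h_v}{h}\ell(v),\qquad c=\ell'(u)-\frac{h_u}{h}\ell(u),\qquad d=-b\cdot Bc=\frac{h_uh_v}{h}-h_{uv}.
$$
Our Darboux matrix is
\begin{equation}
\label{M}
M(u,v;\lambda)=\begin{pmatrix}B-h^{-1}\ell(v)\ell(u)^TG&\ b\\ -c^TG&\ d\end{pmatrix}.
\end{equation}
It is rational in $u$ and $v$, and affine in $\lambda$.

Let $s$ and $\hs$ be any multiples of $\ell(u)$ and $\ell(v)$ with $\hs\cdot Bs=1$. Then $h^{-1}\ell(v)\ell(u)^T=\hs s^T$ and
\begin{equation}
\label{frames}
\begin{gathered}
s\cdot c=\hs\cdot b=b\cdot Bs=\hs\cdot Bc=0,\qquad b\cdot b=c\cdot c=1,\\
\det(s,c,B^T\hs)=\det(\hs,b,Bs)=i.
\end{gathered}
\end{equation}
Write a column vector $\Psi$ as $(\psi,\phi)$, with $\psi\in\CC^3$. The equation $\hat\Psi=M\Psi$ is equivalent to
\begin{equation}
\label{four}
\begin{aligned}
\hs\cdot\hat\psi&=\hs\cdot B\psi,&\qquad b\cdot\hat\psi&=b\cdot B\psi+\phi,\\
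Bs\cdot\hat\psi&=(a-\lambda)\,s\cdot\psi,&\qquad Bc\cdot\hat\psi+\hat\phi&=(a-\lambda)\,c\cdot\psi.
\end{aligned}
\end{equation}
The four linear forms on the left have determinant $i$, and those on the right have determinant $i(a-\lambda)^2$.

Let $M'$ be obtained from $M$ by exchanging $u$ with $v$ and $B$ with $B^T$. Applying (\ref{four}) to $M$ and then to $M'$ gives $M'M=(a-\lambda)I$. Transposing (\ref{M}) gives $M^T\hat\cG=\cG M'$. Therefore
\begin{equation}
\label{det}
\det M=(a-\lambda)^2,\qquad M^T\hat\cG M=(a-\lambda)\cG.
\end{equation}

\subsection{The B\"acklund transformation}

Now let $u$ and $v$ be functions of $x$ with nonzero derivatives, and take $s=\ell(u)/u_x$ and $\hs=\ell(v)/v_x$. The coefficient of $\lambda$ in the upper left block of $M_x=\hat UM-MU$ is
$$
\frac{v_x}{h}\,b\,\ell(u)^T+\frac{u_x}{h}\,\ell(v)c^T=\frac1{u_x}\,b\,\ell(u)^T+\frac1{v_x}\,\ell(v)c^T.
$$
This holds if and only if
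\begin{equation}
\label{adler}
u_xv_x=h(u,v),
\end{equation}
that is, $\hs\cdot Bs=1$. For symmetric $h$, this is Adler's BT for the KN equation \cite{adler}. We will show that it implies the rest of (\ref{dt}).

Assume (\ref{adler}) and put
\begin{equation}
\label{theta}
\theta=\hs_x\cdot Bs=-\hs\cdot Bs_x=v_x\frac{h_v}{h}-\frac{v_{xx}}{v_x}.
\end{equation}
Then $\hs_x=b+\theta\hs$ and $s_x=c-\theta s$. Also $Bs\cdot Bs=\rho$ and $B^T\hs\cdot B^T\hs=\hat\rho$. Differentiating (\ref{frames}), we find that the products of $b_x$ with the basis $\hs,b,Bs$ are $-1,0,d$. The same is true of the products of $c_x$ with the basis $s,c,B^T\hs$. Hence
\begin{equation}
\label{derivs}
\begin{aligned}
b_x&=(d+\rho)\hs-Bs,&\qquad c_x&=(d+\hat\rho)s-B^T\hs,\\
(\hs s^T)_x&=bs^T+\hs c^T,&\qquad d_x&=s\cdot Gc+\hs\cdot\hat Gb,
\end{aligned}
\end{equation}
where the last formula follows from the first two and $d=-b\cdot Bc$. Using $\hat GB=BG$, we also have
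$$
\hat UM-MU=\begin{pmatrix}-(bs^T+\hs c^T)G&\ (d+\rho)\hs-Bs\\ \left(B^T\hs-(d+\hat\rho)s\right)^TG&\ s\cdot Gc+\hs\cdot\hat Gb\end{pmatrix}.
$$
By (\ref{derivs}) this is $M_x$. So far the KN equation has not been used.

For the dependence on $t$, note that (\ref{derivs}) gives
\begin{equation}
\label{sxx}
s_{xx}=(d+\hat\rho-\theta_x+\theta^2)s-\theta c-B^T\hs.
\end{equation}
Squaring yields $\sigma=\theta_x-\frac12\theta^2-d-\frac12\hat\rho$. Exchanging $u$ and $v$ changes the sign of $\theta$, so
\begin{equation}
\label{ff}
f=\theta_x-\tfrac12\theta^2-d+\tfrac12(3\rho-\hat\rho),\qquad
\hat f=-\theta_x-\tfrac12\theta^2-d+\tfrac12(3\hat\rho-\rho).
\end{equation}
The last equation in (\ref{derivs}) reads $2d_x=(\rho+\hat\rho)_x+2\theta(\rho-\hat\rho)$. With (\ref{ff}) it gives $(f+\hat f)_x=\theta(\hat f-f)$.

Suppose that $u$ solves (\ref{KN}) and that (\ref{adler}) holds for all $t$, and write $v_t=(\hat f+\epsilon)v_x$. Differentiating $\hs\cdot Bs=1$ with respect to $t$, and using (\ref{st}) and the identity just found, leaves
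\begin{equation}
\label{defect}
\epsilon_x=\theta\epsilon.
\end{equation}
Given any value $v(0,0)$ with $h\ne0$, we can solve $\epsilon=0$ along $x=0$. This is an ODE in $t$ once the $x$-derivatives of $v$ have been eliminated by (\ref{adler}). We then extend $v$ in $x$ by (\ref{adler}), and (\ref{defect}) shows that $v$ solves the KN equation with quartic $\hat r$.

Finally, let $u$ and $v$ be solutions related by (\ref{adler}), let $\Psi$ solve (\ref{lin}), and put $\hat\Psi=M\Psi$. The vector $Z=(Z_1,Z_2)=\hat\Psi_t-\hat V\hat\Psi$ satisfies $Z_x=\hat UZ$. Since $\hat\Omega\hs=0$ and $\hs\cdot\hat P=2$, we have $\hs\cdot Z_1=\hs\cdot\hat\psi_t-2\hat\phi$. The first line of (\ref{four}), together with (\ref{st}) and $\Omega=2(cs^T-sc^T)$, gives
$$
\hs\cdot\hat\psi_t=\hs\cdot B\psi_t-\hat f\phi=-2c\cdot G\psi+(\hs\cdot BP-\hat f)\phi.
$$
By (\ref{sxx}) and (\ref{ff}),
$$
\hs\cdot BP=-2(d-\theta_x+\theta^2)-3\sigma-\tfrac12\rho=\hat f+2d.
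$$
Hence $\hs\cdot\hat\psi_t=2\hat\phi$ and $\hs\cdot Z_1=0$. Differentiating twice, with $(Z_1)_x=Z_2\hs$, gives $\hs_x\cdot Z_1=\hs_{xx}\cdot Z_1=0$. So $Z=0$, which proves the second equation in (\ref{dt}). The ASDYM BT with Darboux matrix (\ref{M}) therefore reduces exactly to (\ref{adler}).

\section{Bianchi permutability and the ABS equations}

\subsection{Multi-affine equations as reductions}

Let $Q(u_0,u_1,u_2,u_3)$ be affine in each variable. We place the variables on a square with oriented edges $01$, $02$, $13$ and $23$. Following \cite{abs03,abs09}, we attach to the edges the biquadratics
\begin{equation}
\label{hij}
\begin{aligned}
h_{01}&=Q_2Q_3-QQ_{23},&\qquad h_{23}&=Q_0Q_1-QQ_{01},\\
h_{02}&=QQ_{13}-Q_1Q_3,&\qquad h_{13}&=QQ_{02}-Q_0Q_2,
\end{aligned}
\end{equation}
where subscripts on $Q$ denote the derivatives $\partial_j=\partial/\partial u_j$. Each $h_{jk}$ depends on $u_j$ and $u_k$ only. It defines matrices $B_{jk}$ and $M_{jk}=M(u_j,u_k;\lambda)$ as in section 3.2.

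We call $Q$ {\em non-separable} if no $h_{jk}$ is a function of $u_j$ times a function of $u_k$, and we assume this from now on. Such a $Q$ is irreducible and depends on all four variables. Indeed, if $Q$ were a product of polynomials in complementary nonempty sets of variables, some edge would join the two sets, and the biquadratic of the opposite edge would vanish.

The two edges at a vertex $j$ give the same quartic $r_j(u_j)$, since both discriminants equal Cayley's hyperdeterminant of $Q$ in the other three variables \cite{abs09}. So matrices $R_j$ and $G_j$ are attached to the vertices. We write $\ell_j=\ell(u_j)$ and work at points where the four biquadratics are nonzero. We will compare the equation $Q=0$ with
\begin{equation}
\label{square}
M_{13}M_{01}=M_{23}M_{02}.
\end{equation}

Multiplying out, and using $G_1B_{01}=B_{01}G_0$, $\ell_1\cdot b_{01}=\ell_1\cdot c_{13}=0$ and $b_{01}\cdot c_{13}=1$, we find
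\begin{equation}
\label{Pi}
\Pi:=M_{13}M_{01}=\begin{pmatrix}B_{13}B_{01}-OG_0&\ \beta\\ -\gamma^TG_0&\ \delta-\lambda\end{pmatrix},
\end{equation}
where $\beta$, $\gamma$ and $\delta$ do not depend on $\lambda$, and
$$
O=\frac{B_{13}\ell_1\ell_0^T}{h_{01}}+\frac{\ell_3\ell_1^TB_{01}}{h_{13}}-\frac{r_1\,\ell_3\ell_0^T}{h_{01}h_{13}}+b_{13}c_{01}^T.
$$
By (\ref{frames}), $Oc_{01}=b_{13}$ and
\begin{equation}
\label{O}
O\ell_0=\frac{h_{01}}{h_{13}}\ell_3,\qquad OB_{01}^T\ell_1=B_{13}\ell_1.
\end{equation}
The bases $(\ell_0/h_{01},c_{01},B_{01}^T\ell_1)$ and $(\ell_3/h_{13},b_{13},B_{13}\ell_1)$ have the same Gram matrix and the same determinant, so $O\in{\rm SO}(3;\CC)$. The product $\Pi'=M_{23}M_{02}$ has the same form, with $1$ replaced by $2$, and we denote its ingredients by $O'$, $\beta'$, $\gamma'$ and $\delta'$. Recall that an element of ${\rm SO}(3;\CC)$ is determined by its values on two independent vectors, because every element other than $I$ has a one-dimensional fixed space.

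For generic $(u_1,u_2)$, the equation $Q=0$ defines a M\"obius map $u_3=\chi(u_0)$. By (\ref{hij}),
\begin{equation}
\label{chi}
\frac{{\rm d}\chi}{{\rm d}u_0}=-\frac{Q_0}{Q_3}=\frac{h_{13}}{h_{01}}=\frac{h_{23}}{h_{02}}.
\end{equation}
Under the isomorphism ${\rm PGL}(2;\CC)\cong{\rm SO}(3;\CC)$, the map $\chi$ corresponds to the matrix $O_\chi(u_1,u_2)$ defined by $O_\chi\ell(u_0)=({\rm d}\chi/{\rm d}u_0)^{-1}\ell(\chi(u_0))$. Equation (\ref{chi}) says that $B_{j3}\ell_j\cdot O_\chi\ell_0=B_{0j}^T\ell_j\cdot\ell_0$ for all $u_0$ and $j=1,2$. Hence
\begin{equation}
\label{Ochi}
O_\chi B_{01}^T\ell_1=B_{13}\ell_1,\qquad O_\chi B_{02}^T\ell_2=B_{23}\ell_2.
\end{equation}

Suppose first that (\ref{square}) holds, so that $O=O'$. The vectors $B_{01}^T\ell_1$ and $B_{02}^T\ell_2$ are independent for generic $(u_1,u_2)$, since otherwise the first would have a constant direction and $h_{01}$ would be separable. By (\ref{O}), its analogue for $O'$, and (\ref{Ochi}), we have $O=O_\chi$. So $\ell_3$ is proportional to $O_\chi\ell_0$, which means that $Q=0$.

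Conversely, put $u_3=\chi(u_0)$, and regard $\Pi$ and $\Pi'$ as rational functions of $u_0$, $u_1$ and $u_2$. Equations (\ref{O})--(\ref{Ochi}) give $O=O'=O_\chi$. To compare the other blocks, let the variables depend on $x$ through
\begin{equation}
\label{flow}
u_{0,x}=\xi,\qquad u_{1,x}=h_{01}/\xi,\qquad u_{2,x}=h_{02}/\xi,
\end{equation}
where $\xi(x)\ne0$ is arbitrary. On $Q=0$ we have $Q_1h_{01}+Q_2h_{02}=0$, so $u_{3,x}=-\xi Q_0/Q_3$. By (\ref{chi}),
\begin{equation}
\label{close}
u_{1,x}u_{3,x}=h_{13},\qquad u_{2,x}u_{3,x}=h_{23},\qquad s_3=Os_0.
\end{equation}
Section 3.3 now shows that both $\Pi$ and $\Pi'$ satisfy
\begin{equation}
\label{Pix}
\Pi_x=\xi\,\partial_0\Pi+\xi^{-1}(h_{01}\partial_1+h_{02}\partial_2)\Pi=U_3\Pi-\Pi U_0.
\end{equation}
The right side is proportional to $\xi^{-1}$, so $\Pi$ and $\Pi'$ are independent of $u_0$.

The upper two blocks of (\ref{Pix}) are
\begin{equation}
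\label{blocks}
O_x=Os_0\gamma^T+\beta s_0^T,\qquad \beta_x=(\delta O+OR_0-B_{13}B_{01})s_0.
\end{equation}
Subtracting the first of these from its analogue for $\Pi'$ gives
$$
O\ell_0(\gamma'-\gamma)^T+(\beta'-\beta)\ell_0^T=0
$$
for all $u_0$. Thus the vector $\beta'-\beta$, which does not depend on $u_0$, is a multiple of every $O\ell(u_0)$. Hence $\beta'=\beta$, and then $\gamma'=\gamma$. The second equation in (\ref{blocks}) similarly gives
$$
(\delta'-\delta)O=B_{23}B_{02}-B_{13}B_{01}.
$$
The right side is constant and $\det O=1$, so $\delta'-\delta$ is constant. If it were nonzero, then $O$, and hence $\chi$, would be independent of $u_1$ and $u_2$. This is impossible, because $Q$ is irreducible and depends on these variables. So both sides vanish, and $\Pi=\Pi'$.

It remains to include the variable $t$. Let $u_0$ solve the KN equation with quartic $r_0$, let $u_1$ and $u_2$ be B\"acklund transforms with biquadratics $h_{01}$ and $h_{02}$, and define $u_3$ by $Q=0$. Then (\ref{flow}) and (\ref{close}) hold. Write $u_{3,t}=(f_3+\epsilon)u_{3,x}$. Applying (\ref{defect}) and (\ref{theta}) on the edges $13$ and $23$, and subtracting, we obtain
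$$
\epsilon\,\partial_3\log(h_{13}/h_{23})=0.
$$
The second factor is a nonzero rational function of $u_1$, $u_2$ and $u_3$, by non-separability. As $x$ and the initial values of $u_1$ and $u_2$ vary, we sweep out an open subset of the hypersurface $Q=0$. So $\epsilon$ vanishes on a dense set, and hence everywhere. We have proved the following.

\begin{theorem}
\label{thm-quad}
Let $Q$ be a non-separable multi-affine polynomial, and consider points at which its edge biquadratics are nonzero.

{\rm(i)} The equation $Q=0$ implies the Bianchi identity {\rm(\ref{square})} for the matrices {\rm(\ref{M})}. The converse holds for $(u_1,u_2)$ outside a proper algebraic subset of $\CC^2$.

{\rm(ii)} If $u_1$ and $u_2$ are B\"acklund transforms of a KN solution $u_0$ along the edges $01$ and $02$, then the function $u_3$ defined by $Q=0$ is a KN solution and a B\"acklund transform of both. The four corresponding ${\rm SL}(4;\CC)$ ASDYM fields form a commuting square of BTs.
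\end{theorem}

For Q4, the assertion about KN solutions in (ii) is Adler's theorem \cite{adler}.

\subsection{The ABS list}

The ABS list consists of the equations Q1--Q4, H1--H3, A1 and A2. Each has the form
\begin{equation}
\label{lattice}
Q(u_{m,n},u_{m+1,n},u_{m,n+1},u_{m+1,n+1};\alpha_m,\alpha'_n)=0,
\end{equation}
where $Q$ is multi-affine and has the symmetries of the square. It is shown in \cite{abs03} that, up to a common constant factor, the polynomials (\ref{hij}) are $h(\cdot,\cdot;\alpha_m)$ on the edges $01$ and $23$, and $h(\cdot,\cdot;\alpha'_n)$ on the other two. Here $h(u,v;\alpha)$ is symmetric in $u$ and $v$, and its discriminant $r$ is independent of $\alpha$. We exclude the degenerate parameter values at which the common factor is zero or infinite, and we scale $Q$ to make the factor $1$.

Up to factors depending only on $\alpha$, the biquadratics are as follows. The constant $\delta$ is the one in the ABS list, and Q4 is treated in section 4.3.
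$$
\begin{array}{ll}
{\rm H1}:\ 1,&{\rm Q1}:\ (u-v)^2-\delta^2\alpha^2,\\
{\rm H2}:\ u+v+\alpha,&{\rm Q2}:\ (u-v)^2-2\alpha^2(u+v)+\alpha^4,\\
{\rm H3}:\ uv+\delta\alpha,&{\rm Q3}:\ (\alpha u-v)(\alpha v-u)+{\rm const},\\
{\rm A1}:\ (u+v)^2-\delta^2\alpha^2,\qquad&{\rm A2}:\ (uv-\alpha)(\alpha uv-1).
\end{array}
$$
So Theorem \ref{thm-quad} applies to every equation except H1 and ${\rm H3}_{\delta=0}$.

Take any solution of one of these non-separable equations for which the edge biquadratics do not vanish. Choose a KN solution $u_{0,0}(x,t)$ with the given value at the origin. By section 3.3 there are successive B\"acklund transforms $u_{m,0}(x,t)$ and $u_{0,n}(x,t)$ with the given values at the origin. Theorem \ref{thm-quad} and the symmetries of $Q$ then fill in the four quadrants. Let $a_m$ and $a'_n$ be the constants (\ref{RB}) for the two families of edges, and apply (\ref{J}) with $\nu_m=(a_m-\lambda)^{1/2}$ and $\nu'_n=(a'_n-\lambda)^{1/2}$. By (\ref{det}), each $\Psi_{m,n}(\lambda)$ has determinant $1$ and preserves $\cG(\lambda)$. The resulting $J_{m,n}\in{\rm SL}(4;\CC)$ satisfy (\ref{mkdv}) with
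\begin{equation}
\label{kappa}
\kappa_m^2=\frac{a_m-\lambda_0}{a_m-\lambda_\infty},\qquad (\kappa'_n)^2=\frac{a'_n-\lambda_0}{a'_n-\lambda_\infty}.
\end{equation}

The two remaining equations are simpler. The substitution $u_{m,n}\mapsto i^{m+n}u_{m,n}$ turns ${\rm H3}_{\delta=0}$ into the lattice mKdV equation, which was obtained with gauge group ${\rm SL}(2;\CC)$ in \cite{bh}. The equation H1, namely $(u_0-u_3)(u_1-u_2)=\alpha-\alpha'$, is the superposition formula for the potential KdV equation \cite{we}. It is equivalent to (\ref{dzc}) for the classical Darboux matrix
$$
\begin{pmatrix}u-v&1\\ \eta+\alpha+(u-v)^2&\ u-v\end{pmatrix}
$$
of the spectral problem $\psi_{xx}+2u_x\psi=\eta\psi$. The usual $2\times2$ KdV pair is traceless and of degree two in $\eta$. So Theorem \ref{thm-general} applies with $g=0$, $D=2\cdot\infty$ and $\lambda=\eta^2$. It gives traceless $4\times4$ gauge potentials and a Darboux matrix of determinant $\alpha^2-\lambda$, which is normalized by taking $\nu_m^4=\alpha_m^2-\lambda$, and similarly for $\nu'_n$. This completes the proof of our main result.

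\begin{theorem}
\label{thm-abs}
Every ABS equation {\rm(\ref{lattice})} is the Bianchi permutability condition for BTs of a symmetry reduction of the ASDYM equations with gauge group contained in ${\rm SL}(4;\CC)$.

Apart from {\rm H1} and ${\rm H3}_{\delta=0}$, the reduction is {\rm(\ref{UV})} and the Darboux matrix is {\rm(\ref{M})}. In these cases, every solution with nonzero edge biquadratics lifts to a lattice of ${\rm SL}(4;\CC)$-valued solutions of Yang's equation. Neighbours are related by {\rm(\ref{BT})} with constant scalar $C$ and $\widetilde C$, and the lattice satisfies {\rm(\ref{mkdv})} with the parameters {\rm(\ref{kappa})}.
\end{theorem}

\subsection{Reduction to Q4}

Let $r(u)=u^4-ku^2+1$ with $k\ne\pm2$, and let $p'^2=r(p)$ and $q'^2=r(q)$. In the Jacobi form given by Hietarinta \cite{hietarinta}, Q4 is
$$
p(u_0u_1+u_2u_3)-q(u_0u_2+u_1u_3)
=\frac{pq'-qp'}{1-p^2q^2}\big(u_0u_3+u_1u_2-pq(1+u_0u_1u_2u_3)\big).
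$$
The data to be substituted into (\ref{M}) on an edge with parameter $(p,p')$ are
$$
h=\frac{p^2(1+u^2v^2)-u^2-v^2+2p'uv}{2p},\qquad B=\frac1p\diag(1+p^2,\,1-p^2,\,p'),
$$
$$
R=\diag(2,-2,-k)+\frac k3I,\qquad a=p^2+p^{-2}-\frac k3.
$$
The matrix $B$ has rank at least two, so $h$ is not separable. The elliptic curve now parametrizes the diagonal square roots $B$ of the matrices $R+aI$, while the spectral parameter is rational.

The matrices $J_{m,n}$ retain the solution of Q4. Choose $\lambda_0$ and $\lambda_\infty$ so that $G$ is invertible at both. Two factorizations $J=\Psi(\lambda_\infty)^{-1}\Psi(\lambda_0)$, with $\Psi(\lambda)$ preserving $\cG(\lambda)$, differ by a common left factor that preserves both forms. This factor commutes with $\cG(\lambda_0)^{-1}\cG(\lambda_\infty)$, which is diagonal with distinct entries, so it is diagonal with entries $\pm1$. By (\ref{J}), two neighbouring $J$'s therefore determine $M(\lambda)$ up to the signs of its rows and columns. The coefficient of $\lambda$ contains the block $-\ell(v)\ell(u)^T/h$. Hence the lattice $J_{m,n}$ determines each $u_{m,n}$ up to $u\mapsto\pm u^{\pm1}$.

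Atkinson, Howes, Joshi and Nakazono \cite{ahjn} have studied a reduction of Q4 to an elliptic difference equation of Painlev\'e type. By Theorem \ref{thm-abs}, that equation is also a reduction of (\ref{bianchi}).

\section{The size of the gauge group}

We now ask whether $2\times2$ or $3\times3$ matrices could replace (\ref{UV}). Assume that $r$ has four distinct zeros on the Riemann sphere, as it does for Q4. After a M\"obius change of $u$ and a rescaling of $x$ and $t$, we may take $\frac32r=(u-e_1)(u-e_2)(u-e_3)$ with distinct $e_j$.

We allow a wide class of reductions. Let $x$ and $t$ be holomorphic functions near a point $X_0\in\CC^4$, with ${\rm d}x\wedge{\rm d}t$ not anti-self-dual at $X_0$. Let the $A_\mu$ be ${\mathfrak{gl}}(N;\CC)$-valued holomorphic functions of the four coordinates and of finitely many of $u,u_x,u_{xx},\ldots$, defined near a fixed jet. We call this a {\em reduction to the KN equation} if the ASDYM equations hold identically by virtue of (\ref{KN}).

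The vectors $\partial_z-\zeta\partial_\tw$ and $\partial_w-\zeta\partial_\tz$ span a plane through $X_0$. The value $\Delta(\zeta)$ of ${\rm d}x\wedge{\rm d}t$ on them at $X_0$ is a nonzero polynomial. When $\Delta(\zeta)\ne0$, the functions $x$ and $t$ are local coordinates on this plane. The restriction of $A$ to the plane is flat, so it is a zero-curvature representation (ZCR) ${\mathcal Z}_\zeta$ of the KN equation. Its Taylor coefficients at the fixed jet lie in $\CC[\zeta,\Delta^{-1}]$.

Gauge transformations of ZCRs may depend on $x$, $t$ and finitely many of $u,u_x,\ldots$. We say that $\zeta$ is {\em inessential} if there is a finite list of ZCRs with the following property. Every ${\mathcal Z}_\zeta$ is gauge equivalent to a block triangular ZCR in which each diagonal block differs by scalar matrices from a member of the list. Otherwise $\zeta$ is {\em essential}.

\subsection{Matrices of size at most three}

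Let $\omega_1,\omega_2,\omega_3$ be a basis of ${\mathfrak{so}}(3;\CC)$ with $[\omega_1,\omega_2]=\omega_3$ and its cyclic permutations. Let $v_1,v_2,v_3$ be the coordinates on the curve $v_1^2+e_1=v_2^2+e_2=v_3^2+e_3$. The functions $\xi=v_1^2+e_1$ and $y=v_1v_2v_3$ generate the coordinate ring ${\mathcal O}$ of the smooth cubic
\begin{equation}
\label{cubic}
y^2=(\xi-e_1)(\xi-e_2)(\xi-e_3).
\end{equation}
The elements $\omega_jv_j$ generate the Lie algebra
$$
{\mathfrak R}=\omega_1(v_1{\mathcal O}+v_2v_3{\mathcal O})\oplus\omega_2(v_2{\mathcal O}+v_3v_1{\mathcal O})\oplus\omega_3(v_3{\mathcal O}+v_1v_2{\mathcal O}),
$$
which Igonin and Martini \cite{im02} associated with the KN equation. We use two known results.

\begin{itemize}
\item[(a)] (Igonin and Manno \cite{im19}.) Fix a jet and a bound, at least one, on the order of the derivatives of $u$ in the $x$-part of a ZCR. There is a Lie algebra ${\mathfrak F}$, with a formal ${\mathfrak F}$-valued ZCR, such that every analytic matrix ZCR within this bound is locally gauge equivalent to the image of the formal one under a representation $\varrho$ of ${\mathfrak F}$. The generators of ${\mathfrak F}$ are sent to the Taylor coefficients of a normal form of the given ZCR.
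\item[(b)] (Igonin \cite{igonin} for ZCRs without explicit dependence on $x$ and $t$, and Igonin and Manno \cite{im18} in general.) For the KN equation with distinct $e_j$, the algebra ${\mathfrak F}$ has a nilpotent ideal with quotient isomorphic to ${\mathfrak R}$.
\end{itemize}

The normal form in (a) is reached by finitely many gauge transformations, each defined by a linear ODE with initial value $I$. Its Taylor coefficients are therefore polynomials in those of the given ZCR. So ${\mathcal Z}_\zeta$ yields representations $\varrho_\zeta$ such that $\varrho_\zeta(Y)$ has entries in $\CC[\zeta,\Delta^{-1}]$ for every $Y\in{\mathfrak F}$.

Let $N\le3$ and fix $\zeta$. At most one composition factor of $\varrho_\zeta$ has dimension greater than one. On such a factor the nilpotent ideal acts by scalars. The traceless part of the factor is thus an irreducible representation $\pi$ of ${\mathfrak R}$, of dimension two or three. Its image ${\mathfrak s}$ is semisimple, and hence simple in these dimensions.

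If $\pi(Y)=0$ and $\varphi\in{\mathcal O}$, then $[\varphi Y,{\mathfrak R}]=[Y,\varphi{\mathfrak R}]$ shows that $\pi(\varphi Y)$ is central, and so zero. Hence ${\mathcal O}$ acts on ${\mathfrak s}$, commuting with the adjoint action. By Schur's lemma it acts by evaluation at a point of (\ref{cubic}), with maximal ideal ${\mathfrak m}$. Each summand of ${\mathfrak R}$ is a finitely generated torsion-free module of rank one over the Dedekind domain ${\mathcal O}$, so ${\mathfrak R}/{\mathfrak{mR}}$ has dimension three. Evaluation at a point $(v_1,v_2,v_3)$ above ${\mathfrak m}$ maps it onto ${\mathfrak{so}}(3;\CC)$, since at most one $v_j$ vanishes. Thus $\pi$ is this evaluation followed by an irreducible representation of ${\mathfrak{so}}(3;\CC)$. Up to equivalence, it is determined by its dimension and by the point $(\xi,y)$.

The elements $\omega_jv_j$ lie in $[{\mathfrak R},{\mathfrak R}]$. For example,
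$$
[\omega_1v_1,[\omega_1v_1,\omega_3v_3]]-[\omega_2v_2,[\omega_2v_2,\omega_3v_3]]=(e_1-e_2)\,\omega_3v_3.
$$
So they have lifts $Y_j\in[{\mathfrak F},{\mathfrak F}]$, and these have trace zero on every composition factor. Writing $W_j=\varrho_\zeta(Y_j)$, we obtain
\begin{equation}
\label{traces}
\tr W_j^2=\tau(\xi-e_j),\qquad \tr\left(W_1[W_2,W_3]\right)=\tau y.
\end{equation}
Here $\tau=-\frac12$ if $\dim\pi=2$ and $\tau=-2$ if $\dim\pi=3$. If all composition factors have dimension one, the traces vanish and we set $\tau=0$.

Now $\tau=(\tr W_1^2-\tr W_2^2)/(e_2-e_1)$ lies in $\CC[\zeta,\Delta^{-1}]$ and takes finitely many values, so it is constant. If $\tau=0$, every ${\mathcal Z}_\zeta$ is gauge equivalent to a triangular ZCR. If $\tau\ne0$, then (\ref{traces}) shows that $\zeta\mapsto(\xi,y)$ is a rational map from the line to the curve (\ref{cubic}). This curve has genus one, so the map is constant and the class of $\pi$ does not depend on $\zeta$. In both cases $\zeta$ is inessential.

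\subsection{Matrices of size four}

For the reduction of section 3, ${\mathcal Z}_\zeta$ is the pair (\ref{UV}). Suppose that a gauge transformation $\Gamma$ takes the pair at $\lambda$ to the pair at $\lambda'$, up to scalar matrices. We may normalize $\det\Gamma=1$, and then the scalars vanish because both pairs are traceless. So $D_x\Gamma=U(\lambda')\Gamma-\Gamma U(\lambda)$, where $D_x$ is the total derivative.

Since $U$ involves only $u$ and $u_x$, comparing highest derivatives shows that $\Gamma=\Gamma(x,t,u)$. Comparing powers of $u_x$ then shows that $\Gamma$ is independent of $x$ and $u$. The vectors $\ell(u)$ span $\CC^3$, so $\Gamma$ conjugates $U_\eta(\lambda)$ to $U_\eta(\lambda')$ for all $\eta\in\CC^3$, where
$$
U_\eta=\begin{pmatrix}0&\eta\\ \eta^TG&0\end{pmatrix}.
$$
As $\tr U_\eta^2=2\eta\cdot(R+\lambda I)\eta$, we must have $\lambda=\lambda'$.

The same comparison, applied to the Riccati equation for an invariant subspace, shows that a block triangular form would give a subspace invariant under all the $U_\eta$. Let $\det G\ne0$. Since $U_\eta(\psi,\phi)=(\phi\eta,\ \eta\cdot G\psi)$, a nonzero invariant subspace contains a nonzero vector with $\phi=0$. It then contains $(0,1)$, and so it is all of $\CC^4$. For all but finitely many $\zeta$, the ${\mathcal Z}_\zeta$ are therefore irreducible and pairwise inequivalent, even up to scalars. Combining this with section 5.1 gives the following.

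\begin{theorem}
\label{thm-min}
Let $r$ have four distinct zeros on the Riemann sphere. The smallest $N$ for which the ${\rm GL}(N;\CC)$ ASDYM equations have a reduction to the KN equation with an essential spectral parameter is $N=4$.
\end{theorem}

\section{Conclusion}

The whole ABS list, including the elliptic equation Q4, arises from the permutability of ASDYM B\"acklund transformations with gauge group contained in ${\rm SL}(4;\CC)$. Outside two classical cases, one formula (\ref{M}) supplies the Darboux matrix, and the equation enters only through its edge biquadratics. The differential equation, its BT and the lattice equation are all reduced together. Theorem \ref{thm-general} shows more generally that, for two-dimensional systems with fixed poles, nothing is lost by restricting to affine Darboux matrices if the gauge group may be enlarged.

For the elliptic KN equation, Theorem \ref{thm-min} shows that enlarging the usual gauge group ${\rm SL}(2;\CC)$ is unavoidable. That theorem concerns the differential equation. We have not excluded a purely discrete realization of Q4 by smaller matrices, and we do not claim that size four is needed for the other ABS equations.

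\end{document}
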